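\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,enumerate}
\usepackage{hyperref}

\newcommand{\GpI}{\textsc{GpI}\xspace}
\newcommand{\Epi}{\textsc{GpEpi}\xspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\Ecl}{\mathfrak{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Hall}[2]{\mathrm{Coprime}(\mathrm{#1},\mathrm{#2})}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{open}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\sloppy
\title{A Dichotomy for Finite Group Epimorphism Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textsc{Group Epimorphism Problem} (\Epi) is to decide, from the Cayley tables of a group $G$ of order $n$ and a group $H$, whether $H$ is a quotient of $G$. Assuming the Exponential Time Hypothesis (ETH), we determine all varieties of finite groups on which \Epi is solvable in polynomial time: they are those in which every minimal non-Abelian group has trivial center. We also prove the following.
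\begin{itemize}
\item The extensions to $G$ of an epimorphism from a subgroup of $G$ onto $H$ can be counted in polynomial time. Hence epimorphisms onto a $d$-generated target can be counted in time $n^{d+O(1)}$, however many generators $G$ needs, and normal complements can be found in polynomial time.
\item \Epi can be solved in time $n^{O(\log\log n)}$ whenever the target has Abelian Fitting subgroup, and in polynomial time when the target is Fitting-free.
\item Under ETH the exponent $\log\log n$ is optimal, already for the groups $\Z_3^m\rtimes A$ with $A$ an Abelian $2$-group. For this we show that subcode equivalence for codes of length $m$ requires time $2^{\Omega(m\log m)}$.
\end{itemize}
These results answer several questions of Grochow, Srivastava, and Thakkar.
\end{abstract}

\section{Introduction}

For decades, the best general bound for Group Isomorphism (\GpI) in the Cayley table model had the form $n^{O(\log n)}$ given by generator enumeration \cite{Miller}. Polynomial-time algorithms were found class by class: for coprime extensions \cite{LeGall,QST}, groups with Abelian Sylow towers \cite{BQ}, Fitting-free groups \cite{BCQ}, certain groups with central radical \cite{GQ}, and solvable groups with Abelian Sylow subgroups \cite{Skresanov}. Qiao and Zhang \cite{QZ} have now given a polynomial-time algorithm for all finite groups.

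The \textsc{Group Epimorphism Problem} (\Epi) asks whether there is a surjective homomorphism from a group $G$ of order $n$, the \emph{source}, to a group $H$, the \emph{target}. We write $\#\Epi$ for the problem of counting such maps. An isomorphism test does not settle \Epi, since $G$ may have $n^{\Theta(\log n)}$ normal subgroups. Generator enumeration takes time $n^{d(G)+O(1)}$, where $d(G)\le\log n$ is the least number of generators of the source.

For finitely presented sources the problem has been studied by Friedl and L\"oh \cite{FL} and by Elder, Shen, and Wei{\ss} \cite{ESW1,ESW2}, among others. Its study in the Cayley table model was begun by Grochow, Srivastava, and Thakkar \cite{GST}. Write $\Hall{X}{Y}$ for the groups with a normal Hall subgroup in the class X and a complement in the class Y. They gave polynomial-time algorithms for $\Hall{Ab}{Cyc}$, for $\Hall{\prod ElemAb}{ElemAb}$, and for groups with restricted Abelian chief factors. They left $\Hall{Ab}{ElemAb}$ open, and asked in general which classes of groups admit polynomial-time epimorphism tests. In particular, they asked about Fitting-free groups, targets with $O(1)$ generators, groups with Abelian Sylow towers, and central extensions of elementary Abelian groups by products of non-Abelian simple groups \cite[Open Question 3]{GST}.

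In this paper, we answer the general question for every class closed under subgroups, quotients, and direct products, and we settle each of the five cases just named. The first three are in $\mathsf P$. Under ETH, the last two have complexity exactly $n^{\Theta(\log\log n)}$.

\subsection{Our Contributions}

Algorithms are deterministic unless we say otherwise. In all our upper bounds the source is an arbitrary group, and an epimorphism is produced when one exists.

\subparagraph*{The dichotomy.}
A \emph{variety of finite groups} (or pseudovariety) is a class closed under subgroups, quotients, and finite direct products. A group is \emph{minimal non-Abelian} if it is non-Abelian and all its proper subgroups are Abelian.

\begin{theorem}\label{thm:dichotomy}
Let $\V$ be a variety of finite groups.
\begin{enumerate}[(a)]
\item If every minimal non-Abelian group in $\V$ has trivial center, then \Epi and $\#\Epi$ can be solved in polynomial time for targets in $\V$.
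\item Otherwise, assuming ETH, \Epi cannot be solved in time $n^{o(\log\log n)}$, even when both groups are in $\V$.
\item If all nilpotent groups in $\V$ are Abelian, then \Epi can be solved in time $n^{O(\log\log n)}$ for targets in $\V$. So (b) is tight for these varieties.
\end{enumerate}
\end{theorem}

For example, each of $S_3$, $\Z_4$, and $A_5$ generates a variety on which \Epi is in $\mathsf P$. On the variety generated by $S_3\times\Z_4$, which contains $\Z_3\rtimes\Z_4$, the complexity is $n^{\Theta(\log\log n)}$ under ETH.

\subparagraph*{Efficient epimorphism testing for targets with few generators.}
Our next result makes no structural assumption on either group.

\begin{theorem}\label{thm:extension}
Given groups $G$ and $H$, a subgroup $U\le G$, and an epimorphism $\psi\colon U\to H$, we can count in polynomial time the homomorphisms $G\to H$ that extend $\psi$, and find one if there is one.
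\end{theorem}

It follows that generator enumeration can be run on the target in place of the source. Note that $d(H)\le d(G)$ whenever an epimorphism exists.

\begin{corollary}\label{cor:generators}
\begin{enumerate}[(a)]
\item \Epi and $\#\Epi$ can be solved in time $n^{d(H)+O(1)}$.
\item \Epi has a randomized algorithm with one-sided error and running time $|H|^{d(H)}n^{O(1)}$.
\item Given $U\le G$, we can count the normal complements of $U$ in $G$, and find one if there is one, in polynomial time.
\end{enumerate}
\end{corollary}

When $U$ is normal, (c) asks for a direct complement, for which polynomial-time algorithms are known \cite{KN,Wilson}. Extension of homomorphisms into symmetric groups was studied by Wuu \cite{Wuu}. Lifting along a normal series of the target is a standard method \cite{HEO}, but the resulting search tree can be superpolynomial. We choose the series so that all branching is paid for by the decrease of one commutator subgroup of $G$.

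\subparagraph*{Efficient epimorphism testing of $\Ecl$.}
The following class accounts for part (a) of the dichotomy.

\begin{definition}\label{def:E}
For a set $\pi$ of primes, $\Ecl_\pi$ is the class of groups in which
\begin{enumerate}[(E1)]
\item all Sylow subgroups are Abelian;
\item for $p\in\pi$, there is no element of order $p^2$;
\item for $p\notin\pi$, a $p$-element centralizes every subgroup of prime power order that it normalizes.
\end{enumerate}
We let $\Ecl$ be the union of the classes $\Ecl_\pi$.
\end{definition}

It contains $\Hall{Ab}{ElemAb}$ (let $\pi$ consist of the prime of the complement) and every group whose Sylow subgroups are all elementary Abelian.

\begin{theorem}\label{thm:E}
\Epi and $\#\Epi$ can be solved in polynomial time for targets in $\Ecl$.
\end{theorem}

This theorem, and with it Theorem~\ref{thm:dichotomy}(a), is the only place where we use \cite{QZ}. For solvable targets, Skresanov's algorithm \cite{Skresanov} can be used instead.

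\subparagraph*{Targets with Abelian Fitting subgroup.}
These include all groups with Abelian Sylow subgroups and all groups with Abelian solvable radical.

\begin{theorem}\label{thm:fitting}
\Epi can be solved in time $n^{O(\log\log n)}$ for targets whose Fitting subgroup is Abelian, and in polynomial time for targets whose Fitting subgroup is trivial.
\end{theorem}

\subparagraph*{A matching lower bound.}

\begin{theorem}\label{thm:lower}
Let $M$ be a minimal non-Abelian group with nontrivial center, or let $M=\SL_2(5)$. Assuming ETH, \Epi cannot be solved in time $n^{o(\log\log n)}$ when both groups are quotients of direct powers of $M$. In particular, this holds
\begin{enumerate}[(a)]
\item for the groups $\Z_3^m\rtimes A$ with $A$ an Abelian $2$-group, which have Abelian Sylow towers;
\item for the groups whose solvable radical is central and elementary Abelian, with quotient $A_5^m$.
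\end{enumerate}
\end{theorem}

Isomorphism of such groups is closely tied to code equivalence \cite{QST,GQ}, which Babai's algorithm solves in time $2^{O(m)}$ for codes of length $m$ over a fixed field \cite{BCGQ}. We show that epimorphism testing captures \emph{subcode equivalence}, a form of Shamir's permuted kernel problem \cite{Shamir}. That problem is $\mathsf{NP}$-complete \cite{BGK}. But our groups have order $2^{\Theta(m)}$, so only a superexponential lower bound is of use. We prove that trying all $m!$ permutations is optimal up to the constant in the exponent.

\begin{theorem}\label{thm:codes}
Fix a prime $p$ and assume ETH. No algorithm running in time $2^{o(m\log m)}$ can, given linear codes $C,C'\le\F_p^m$ with $C'$ of minimum distance at least $3$, distinguish between the following cases:
\begin{itemize}
\item some permutation of the coordinates maps $C$ into $C'$;
\item no monomial map sends $C$ into $C'$.
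\end{itemize}
\end{theorem}

Lower bounds of this shape were introduced by Lokshtanov, Marx, and Saurabh \cite{LMS}. We use the idea of Cygan et al.\ \cite{Cygan} of guessing how often each value occurs, so that an assignment becomes a permutation. The main new step is Lemma~\ref{lem:bundles}, which enforces $w$ unrelated matchings on $s$ vectors of length $w$ using only $O(s)$ linear equations with scalar coefficients. It is similar in spirit to coded caching \cite{MN}, where one sum serves many receivers.

\subparagraph*{Organization.}
Section~\ref{sec:prelim} collects the background. Sections~\ref{sec:extension}, \ref{sec:E}, and~\ref{sec:fitting} prove Theorems~\ref{thm:extension}, \ref{thm:E}, and~\ref{thm:fitting}, respectively. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:dichotomy} derives Theorem~\ref{thm:dichotomy}. Open problems are in Section~\ref{sec:conclusion}.

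\section{Preliminaries}\label{sec:prelim}

All groups are finite and logarithms are to base $2$. We always assume $|H|\le|G|=n$.

\subparagraph*{Group theory.}
We write $x^g=g^{-1}xg$. We write $X'$, $Z(X)$, and $F(X)$ for the derived subgroup, center, and Fitting subgroup of $X$. The commutator subgroup $[A,B]$ is normalized by both $A$ and $B$. The \emph{core} of a subgroup in $G$ is the intersection of its $G$-conjugates. We use the following known facts; for (F1)--(F3) see \cite{Huppert,HB}.
\begin{enumerate}[(F1)]
\item If the Sylow subgroups of $X$ are Abelian, then $X'\cap Z(X)=1$.
\item (Gasch\"utz) An Abelian normal subgroup $A$ has a complement in $X$ if $P\cap A$ has a complement in $P$ for every Sylow subgroup $P$ of $X$.
\item $F(X)$ is the intersection of the centralizers of the factors of any chief series. The elements inducing an inner automorphism on every chief factor form the generalized Fitting subgroup $F(X)E(X)$, where $E(X)$ is perfect and commutes with $F(X)$.
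\item \cite{MM} A minimal non-Abelian group $M$ has one of two forms. Either $M$ is a $p$-group with $|M'|=p$ and $M/Z(M)\cong\Z_p^2$. Or $M=\Z_q^a\rtimes\Z_{p^e}$ for primes $q\ne p$, where a generator $\tau$ of $\Z_{p^e}$ acts irreducibly as an automorphism of order $p$; then $Z(M)=\gen{\tau^p}$.
\item Every simple group is generated by two elements \cite{AG}. Every non-Abelian simple group $T$ has a prime $q$ dividing $|T|$ such that any automorphism of $T$ centralizing a Sylow $q$-subgroup is inner \cite[Theorem 14]{HK}. Both statements rely on the classification of finite simple groups.
\end{enumerate}

\begin{lemma}\label{lem:fitting-preimage}
Given $G$, we can list in polynomial time at most $n$ normal subgroups such that $\phi^{-1}(F(H))$ is on the list for every group $H$ and every epimorphism $\phi\colon G\to H$.
\end{lemma}

\begin{proof}
Fix a chief series of $G$; it has at most $\log n$ factors. The map $\phi$ sends each factor either to a trivial group or isomorphically onto a chief factor of $H$, and the latter make up a chief series of $H$. By (F3), $\phi^{-1}(F(H))$ is the intersection of the centralizers in $G$ of the surviving factors. We list this intersection for every subset of the factors.
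\end{proof}

\begin{lemma}\label{lem:maximal}
A group $X$ has at most $|X|$ maximal normal subgroups, and they can be listed in polynomial time.
\end{lemma}

\begin{proof}
Each is the kernel of an irreducible character, which gives the bound. Those of prime index are read off from $X/X'$. Each of the others is the centralizer of a factor in a fixed chief series of $X$, by the Jordan--H\"older theorem.
\end{proof}

\subparagraph*{Isomorphism testing.}
The coset of all isomorphisms between two groups given by Cayley tables can be computed in polynomial time \cite[Theorem 9.1]{QZ} (see also \cite[Section 2.2]{ZWZ}). In particular, isomorphisms can be counted.

\subparagraph*{Linear algebra and modules.}
Systems of linear equations over a finite Abelian group can be solved in polynomial time using the Smith normal form \cite{KB}. This gives one solution, if there is one, and a cyclic decomposition of the group of homogeneous solutions. We also use the following description of coprime modules \cite{Thevenaz}.
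\begin{enumerate}[(F1)]
\setcounter{enumi}{5}
\item Suppose $p\nmid|Q|$ and $Q$ acts on an Abelian $p$-group. An indecomposable such module has all its composition factors isomorphic to one irreducible module $V$. It is determined up to isomorphism by $V$ and its composition length.
\end{enumerate}

\subparagraph*{Codes and ETH.}
A \emph{monomial map} of $\F_p^m$ permutes the coordinates and multiplies them by nonzero scalars. The \emph{weight} of a vector is its number of nonzero entries. By the sparsification lemma \cite{IPZ}, ETH implies that satisfiability of 3-CNF formulas with $N$ literal occurrences cannot be decided in time $2^{o(N)}$. Replacing each variable by copies joined in a cycle of implications, we may assume that every variable occurs at most three times. Clauses have at most three literals.

\section{Extending an epimorphism from a subgroup}\label{sec:extension}

In this section, we prove Theorem~\ref{thm:extension}. Fix $U\le G$ and an epimorphism $\psi\colon U\to H$. By an \emph{extension} we mean a homomorphism $\phi\colon G\to H$ with $\phi|_U=\psi$.

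We first define a series of normal subgroups of $H$, starting with $N_0=H$. If $N_i$ is non-Abelian, choose $J_i\unlhd H$ such that $N_i'/J_i$ is a chief factor of $H$, and put
\[
N_{i+1}=\{h\in N_i : [h,y]\in J_i\text{ for all }y\in N_i\}.
\]
Thus $N_{i+1}/J_i=Z(N_i/J_i)$. The subgroup $N_{i+1}$ is normal in $H$, and it is proper in $N_i$ because $N_i/J_i$ is non-Abelian. So we reach an Abelian group $N_t$ with $t\le\log n$.

Let $U_i=\psi^{-1}(N_i)$. A \emph{candidate of level $i$} is a normal subgroup $L$ of $G$ with $UL=G$ and $U\cap L=U_i$. For every extension $\phi$, the subgroup $\phi^{-1}(N_i)$ is such a candidate.

\begin{lemma}\label{lem:candidates}
For each $i\le t$, we can compute in polynomial time a set $\mathcal L_i$ of at most $n$ candidates of level $i$ that contains $\phi^{-1}(N_i)$ for every extension $\phi$.
\end{lemma}

\begin{proof}
Let $\mathcal L_0=\{G\}$. For $i<t$ and $L\in\mathcal L_i$, put
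\[
X=[L,U_i],\qquad Y=[L,U_{i+1}]\le X.
\]
Both subgroups are normalized by $L$ and by $U$, so both are normal in $G$. For each maximal normal subgroup $D_0/Y$ of $X/Y$, let $D$ be the core of $D_0$ in $G$, and form the set
\[
L_D=\{x\in L : [x,u]\in D\text{ for all }u\in U_i\}.
\]
If $L_D$ is a candidate of level $i+1$, we call it a \emph{child} of $L$. Let $\mathcal L_{i+1}$ be the set of all children of members of $\mathcal L_i$.

\emph{No extension is missed.} Suppose that $\phi$ is an extension and $L=\phi^{-1}(N_i)$. Since $\phi(L)=\phi(U_i)=N_i$ and $\phi(U_{i+1})=N_{i+1}$, we have $\phi(X)=N_i'$ and $\phi(Y)=[N_i,N_{i+1}]\le J_i$. Put $D=X\cap\phi^{-1}(J_i)$. Then $Y\le D$, and $X/D$ is a chief factor of $G$, because $\phi$ is surjective and identifies $X/D$ with $N_i'/J_i$.

Let $D_0$ be a maximal normal subgroup of $X$ containing $D$. Its core in $G$ contains $D$ and is proper in $X$, so it equals $D$. Hence the algorithm considers $D$. For $x\in L$ and $u\in U_i$, we have $[x,u]\in D$ if and only if $[\phi(x),\psi(u)]\in J_i$. As $\psi(U_i)=N_i$, this gives $L_D=\phi^{-1}(N_{i+1})$.

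\emph{The sets stay small.} By Lemma~\ref{lem:maximal}, $L$ has at most $|X:Y|$ children. Each child $K$ lies in $L$, so $[K,U_{i+1}]\le Y$. Therefore
\[
\sum_{K\text{ a child of }L}\bigl|[K,U_{i+1}]\bigr|\ \le\ |X:Y|\cdot|Y|\ =\ \bigl|[L,U_i]\bigr|.
\]
By induction, $|\mathcal L_i|\le\sum_{L\in\mathcal L_i}|[L,U_i]|\le|[G,U]|\le n$. The children of each $L$ are found in polynomial time by Lemma~\ref{lem:maximal}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:extension}]
By Lemma~\ref{lem:candidates}, it suffices to count, for each $L\in\mathcal L_t$, the extensions $\phi$ with $\phi^{-1}(N_t)=L$. The restriction $\theta=\phi|_L$ is a map $L\to N_t$ satisfying
\begin{equation}\label{eq:theta}
\theta(xy)=\theta(x)\theta(y),\qquad \theta(x^u)=\theta(x)^{\psi(u)},\qquad \theta|_{U_t}=\psi|_{U_t}
\end{equation}
for all $x,y\in L$ and $u\in U$. It determines $\phi$, since $G=UL$.

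Conversely, given a solution $\theta$ of \eqref{eq:theta}, put $\phi(ux)=\psi(u)\theta(x)$ for $u\in U$ and $x\in L$. This is well defined because $\theta$ and $\psi$ are homomorphisms that agree on $U\cap L=U_t$. It is a homomorphism by the second equation, and $\phi^{-1}(N_t)=U_tL=L$.

As $N_t$ is Abelian, \eqref{eq:theta} is a system of polynomially many linear equations in the unknowns $\theta(x)\in N_t$. So its solutions can be counted, and one found, in polynomial time.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:generators}]
Find generators $h_1,\dots,h_d$ of $H$ with $d=d(H)$ by exhaustive search, in time $|H|^{d+O(1)}$. For a tuple $(g_1,\dots,g_d)\in G^d$, we can test in polynomial time whether $g_j\mapsto h_j$ defines a homomorphism on $U=\gen{g_1,\dots,g_d}$. If it does, we count its extensions by Theorem~\ref{thm:extension}.

Each epimorphism $G\to H$ is counted for exactly $(n/|H|)^d$ tuples. Summing over all tuples gives (a), and trying $O(|H|^d)$ random tuples gives (b). For (c), taking kernels is a bijection from the extensions of the identity map $U\to U$ to the normal complements of $U$.
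\end{proof}

\section{Efficient epimorphism testing of $\Ecl$}\label{sec:E}

A group in $\Ecl_\pi$ may have $n^{\Theta(\log n)}$ normal subgroups. We show that its quotients nevertheless fall into at most $n^2$ isomorphism classes, and then run a dynamic program over these classes.

\begin{lemma}\label{lem:residual}
The class $\Ecl_\pi$ is closed under quotients. Given $G$, and the primes in $\pi$ that divide $|G|$, we can compute in polynomial time a quotient $\overline G\in\Ecl_\pi$ through which every homomorphism from $G$ to a group in $\Ecl_\pi$ factors.
\end{lemma}

\begin{proof}
Conditions (E1) and (E2) clearly pass to quotients. For (E3), let $X\in\Ecl_\pi$ and $p\notin\pi$, and let a $p$-element $xN$ of $X/N$ normalize a $q$-subgroup $S/N$. Write $S=S_0N$ with $S_0$ a Sylow $q$-subgroup of $S$. By the Frattini argument, the coset $xN$ contains an element normalizing $S_0$. The $p$-part of this element also lies in $xN$ and normalizes $S_0$, so it centralizes $S_0$. Hence $xN$ centralizes $S/N$.

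For the second statement, consider the following elements of $G$:
\begin{itemize}
\item $[x,y]$, where $\gen{x,y}$ has prime power order;
\item $x^p$, where $p\in\pi$ and $x$ is a $p$-element;
\item $[x,y]$, where $x$ is a $p$-element, $p\notin\pi$, and the $\gen x$-conjugates of $y$ generate a group of prime power order.
\end{itemize}
They are all trivial if and only if $G\in\Ecl_\pi$, and every homomorphism to a group in $\Ecl_\pi$ kills them. We factor out their normal closure and repeat, at most $\log n$ times.
\end{proof}

\begin{lemma}\label{lem:split}
If $X\in\Ecl_\pi$, then $F(X)$ is Abelian and has a complement in $X$.
\end{lemma}

\begin{proof}
The nilpotent group $F=F(X)$ is Abelian by (E1). By (F2), it suffices to show that $P\cap F$ is a direct factor of each Sylow $p$-subgroup $P$. If $p\in\pi$, this holds because $P$ is elementary Abelian. So let $p\notin\pi$.

We claim that every $x\in P$ induces an inner automorphism on every chief factor $Y$. Passing to a quotient, we may assume that $Y$ is a minimal normal subgroup. If $Y$ is Abelian, then $x$ centralizes it by (E3).

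Otherwise $Y=T_1\times\dots\times T_r$ with the $T_j$ isomorphic non-Abelian simple groups. Take the prime $q$ given by (F5), and a Sylow $q$-subgroup $S$ of $Y$. As in Lemma~\ref{lem:residual}, the coset $xY$ contains a $p$-element $y$ normalizing $S$, and $y$ centralizes $S$ by (E3). Each $S\cap T_j$ is a nontrivial Sylow subgroup of $T_j$. So $y$ normalizes each $T_j$, and acts on it as an inner automorphism by (F5). Thus $y$, and hence $x$, is inner on $Y$, which proves the claim.

By (F3) we get $P\le FE$, where $E=E(X)$. Moreover $F\cap E\le Z(E)=Z(E)\cap E'=1$ by (F1). So $FE=F\times E$ and $P=(P\cap F)\times(P\cap E)$.
\end{proof}

\begin{lemma}\label{lem:few}
A group $G\in\Ecl_\pi$ of order $n$ has at most $n^2$ quotients up to isomorphism.
\end{lemma}

\begin{proof}
Let $K\unlhd G$, and write $B=F(G/K)=L/K$. By Lemmas~\ref{lem:residual} and~\ref{lem:split}, $G/K\cong B\rtimes G/L$. So $G/K$ is determined up to isomorphism by $L$ and the isomorphism type of the $G$-module $B$. There are at most $n$ choices for $L$, by Lemma~\ref{lem:fitting-preimage}.

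The $p$-part $B_p$ of $B$ lies in every Sylow $p$-subgroup of $G/K$, and these are Abelian. Hence $G$ acts on $B_p$ through its largest quotient of order prime to $p$. By (F6), $B$ is determined by giving, for each irreducible module $V$, the partition formed by the lengths of the indecomposable summands of type $V$.

This partition has size at most $m_V$, the number of factors isomorphic to $V$ in a chief series of $G$. There are at most $2^{m_V}$ partitions of the integers $0,\dots,m_V$, and $\sum_V m_V\le\log n$. So there are at most $n$ choices for $B$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:E}]
Let $\pi$ be the set of primes $p$ for which $H$ has no element of order $p^2$. Since $H\in\Ecl$, we have $H\in\Ecl_\pi$. By Lemma~\ref{lem:residual}, we may replace $G$ by $\overline G$ and assume $G\in\Ecl_\pi$.

For a quotient $X$ of $G$, let $e(X)$ be the number of epimorphisms $X\to H$. If $|X|\le|H|$, the isomorphism algorithm computes $e(X)$. If $|X|>|H|$, we count the pairs $(\phi,g)$ with $\phi$ an epimorphism and $1\ne g\in\ker\phi$ in two ways. Writing $\gen{g^X}$ for the normal closure of $g$, we obtain
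\[
e(X)\left(\frac{|X|}{|H|}-1\right)=\sum_{1\ne g\in X}e\bigl(X/\gen{g^X}\bigr).
\]
We evaluate this recursion with a table holding one group from each isomorphism class met so far, and use the isomorphism algorithm for lookups. By Lemma~\ref{lem:few}, the table has at most $n^2$ entries, so the running time is polynomial. To find an epimorphism, we repeatedly pass to a quotient with positive count until we reach a group isomorphic to $H$.
\end{proof}

If $H$ is solvable, we may first factor out the last term of the derived series of $G$. All isomorphism tests are then covered by \cite{Skresanov}.

\section{Epimorphism testing for targets with Abelian Fitting subgroup}\label{sec:fitting}

In this section, we prove Theorem~\ref{thm:fitting}. Put $k=\log n$. The main point is that, for any target, an epimorphism is determined modulo $F(H)$ by $O(k\log k)$ bits.

We write $\ell(B)$ for the composition length of a group $B$. The first lemma is an uncrossing argument, of the kind used for almost invariant subspaces (cf.\ \cite{KP}).

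\begin{lemma}\label{lem:expansion}
Let $X$ be a chief factor of $G$, let $B\unlhd X$, and let $g\in G$ be uniformly random. Then
\[
\E\,[\ell(BB^g)-\ell(B)]\ \ge\ \tfrac12\min\{\ell(B),\ \ell(X)-\ell(B)\}.
\]
\end{lemma}

\begin{proof}
For $S\unlhd X$, define $f(S)=2\,\E\,\ell(SB^g)-\ell(S)-\ell(B)$. Normal subgroups of $X$ satisfy $\ell(S_1S_2)+\ell(S_1\cap S_2)=\ell(S_1)+\ell(S_2)$. Together with $(S_1\cap S_2)B^g\le S_1B^g\cap S_2B^g$, this gives
\[
f(S_1S_2)+f(S_1\cap S_2)\le f(S_1)+f(S_2).
\]
So the minimizers of $f$ are closed under intersection, and there is a least one. Since $f$ is invariant under $G$, so is the least minimizer, which must therefore be $1$ or $X$. Hence $f(B)\ge\min\{f(1),f(X)\}$, and this is the stated inequality.
\end{proof}

\begin{lemma}\label{lem:small-subgroup}
Let $X_1,\dots,X_r$ be the factors of a chief series of $G$. In polynomial time we can find $g_1,\dots,g_t\in G$ with $t=O(\log k)$, and two elements of each $X_i$ whose conjugates under $\gen{g_1,\dots,g_t}$ generate $X_i$.
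\end{lemma}

\begin{proof}
Start with a simple normal subgroup $B_i$ of each $X_i$; by (F5) it has two generators. In each round we pick one element $g\in G$ and replace every $B_i$ by $B_iB_i^g$. It suffices to reach $B_i=X_i$ for all $i$ in $O(\log k)$ rounds.

Let $\Psi_i=\ell(X_i)/\ell(B_i)-1$. Suppose $B_i\ne X_i$, and put $b=\ell(B_i)$ and $c=\min\{b,\ell(X_i)-b\}$. A round increases $b$ by some $\Delta\in[0,c]$. The new value of $\Psi_i$ is a convex function of $\Delta$, and it is at most $\Psi_i/2$ when $\Delta=c$. So it is at most $(1-\Delta/(2c))\Psi_i$. For random $g$, Lemma~\ref{lem:expansion} bounds its expectation by $\frac34\Psi_i$.

Thus in each round we can find a $g$ that multiplies $\sum_i\Psi_i$ by at most $3/4$. This sum starts at no more than $k$, and it is at least $1/k$ unless it is zero.
\end{proof}

\begin{lemma}\label{lem:top}
For arbitrary $G$ and $H$, we can list in time $n^{O(\log\log n)}$ a set of epimorphisms $G\to H/F(H)$ that includes all those induced by epimorphisms $G\to H$.
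\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:small-subgroup}, and let $Y_1,Y_2,\dots$ be the factors of a chief series of $H$. Let $\phi\colon G\to H$ be an epimorphism. By the Jordan--H\"older theorem for groups with operators, for every $j$ there are an index $i(j)$ and an isomorphism $\beta_j\colon X_{i(j)}\to Y_j$ with
\begin{equation}\label{eq:beta}
\beta_j(x^g)=\beta_j(x)^{\phi(g)}\qquad(x\in X_{i(j)},\ g\in G).
\end{equation}
We guess $\phi(g_1),\dots,\phi(g_t)$, the indices $i(j)$, and the images under each $\beta_j$ of the two chosen elements of $X_{i(j)}$. The number of guesses is at most
\[
n^t\cdot k^k\cdot\prod_j|Y_j|^2=n^{O(\log\log n)}.
\]
By Lemma~\ref{lem:small-subgroup} and \eqref{eq:beta}, a correct guess determines each $\beta_j$, and we can compute it by closing under products and under conjugation by $g_1,\dots,g_t$.

Now \eqref{eq:beta} gives the action of $\phi(g)$ on every $Y_j$, for every $g\in G$. By (F3), this determines $\phi(g)$ modulo $F(H)$. We discard the guesses that do not produce an epimorphism $G\to H/F(H)$.
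\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:fitting}]
If $F(H)=1$, then the kernel of any epimorphism is among the at most $n$ subgroups $L$ of Lemma~\ref{lem:fitting-preimage}. We test $G/L\cong H$ for each of them using \cite{BCQ}.

Now let $A=F(H)$ be Abelian. For each $f\colon G\to H/A$ on the list of Lemma~\ref{lem:top}, we must decide whether $f$ has a surjective lift $G\to H$. Fix a set-theoretic lift $\sigma$ of $f$. The condition that $g\mapsto a(g)\sigma(g)$ be a homomorphism is a linear system in the unknowns $a(g)\in A$. If it is solvable, we obtain one homomorphic lift $\phi_0$. The others are $\phi_\delta(g)=\delta(g)\phi_0(g)$, where $\delta$ ranges over the group of cocycles $Z^1(G,A)$. This group has order at most $n^k$, since a cocycle is determined by its values on generators of $G$.

Let $L=\ker f$. The lift $\phi_\delta$ is surjective if and only if $\phi_\delta(L)=A$. This holds if and only if $\phi_\delta(L)$ maps onto $A/A^p\cong\F_p^{r_p}$ for every prime $p$ dividing $|A|$. The condition at $p$ depends only on the $p$-part of $\delta$, so we treat the primes separately.

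Compute generators $\delta_1,\dots,\delta_s$ of the $p$-part of $Z^1(G,A)$, with $s\le k^2$, and write $\delta=\sum_j c_j\delta_j$. The images in $\F_p^{r_p}$ of the elements $\phi_\delta(x)$, for $x\in L$, are the columns of a matrix whose entries are affine functions of $c\in\F_p^s$. We need this matrix to have rank $r_p$.

If that is possible, then some $r_p\times r_p$ minor is a nonzero function on $\F_p^s$ of degree at most $r_p$. Reduce it modulo the polynomials $c_j^p-c_j$, choose a monomial that remains, and set all variables outside this monomial to zero. The result is a nonzero reduced polynomial, hence a nonzero function. So some $c$ with at most $r_p$ nonzero entries works. There are at most $(k^2p)^{r_p}\le k^{2k}n=n^{O(\log\log n)}$ such vectors, and we try them all.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first prove the lower bound for codes, and then transfer it to groups.

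\subsection{Proof of Theorem~\ref{thm:codes}}

Fix the prime $p$. A \emph{cone} is a subset of $\F_p^w$ closed under multiplication by nonzero scalars. We work with unknown vectors $x_1,\dots,x_s\in\F_p^w$, called \emph{words}, each required to lie in a prescribed cone, called its \emph{type}. The coordinates $x_{i,a}$ are called \emph{cells}. We consider two kinds of constraints between words.
\begin{itemize}
\item In a \emph{matching system}, we are given matchings $E_1,\dots,E_w$ on $[s]$, and we require $x_{i,a}=x_{j,a}$ for all $a\in[w]$ and $\{i,j\}\in E_a$.
\item In a \emph{linear system}, we are given equations $\sum_i h_ix_i=0$ with scalar coefficients $h_i\in\F_p$. These treat all $w$ coordinates alike.
\end{itemize}

The first lemma packs a formula into words, using three-stage routing in the manner of Clos \cite{Clos}.

\begin{lemma}\label{lem:packing}
Let a 3-CNF formula have $N$ literal occurrences, at most three for each variable, and let $w\le\log N$ be a positive multiple of $6$. In polynomial time we can construct a matching system with $\Theta(N/w)$ words in $\F_p^w$ and $O(w^2)$ distinct types that is solvable if and only if the formula is satisfiable.
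\end{lemma}

\begin{proof}
Give each variable and each clause a gadget of three cells, with one cell for each of its literal occurrences. Any remaining cells are unconstrained. A clause gadget requires one of its occurrence cells to be nonzero. A variable gadget forbids the cells of a positive and a negative occurrence to be nonzero together. These conditions define cones, of $O(1)$ kinds.

Join the two cells of each occurrence by a \emph{wire}, which requires them to be equal. The resulting system is solvable if and only if the formula is satisfiable. In one direction, put $1$ in the cells of true literals and $0$ in the others. In the other, declare a variable true when one of its positive cells is nonzero.

Let $W=w/2$. Pack the variable gadgets into the first halves of \emph{variable words}, with $W/3$ gadgets of the same kind in each word, except for one incomplete word per kind. Pack the clause gadgets into the second halves of \emph{clause words} in the same way. All other cells are unconstrained. Add unconstrained words so that there are $s_0=\Theta(N/w)$ words on each side, and add wires between unconstrained cells. We thus arrange that the wires form a bijection from the first-half cells of the variable words to the second-half cells of the clause words.

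For $a,b\in[W]$, count the wires from coordinate $a$ to coordinate $W+b$. The resulting $W\times W$ matrix has all row and column sums equal to $s_0$. By Hall's theorem its support contains a permutation, which we subtract as often as possible. Each such step creates a new zero entry. Repeating this, we write the matrix as a sum of $s_0$ permutation matrices $\rho_1,\dots,\rho_{s_0}$, of which at most $W^2$ are distinct.

For each $j\le s_0$, introduce a \emph{transfer word} $y_j$ of type
\[
\{y\in\F_p^w : y_a=y_{W+\rho_j(a)}\text{ for all }a\in[W]\}.
\]
Assign the wires from $a$ to $W+b$ bijectively to the indices $j$ with $\rho_j(a)=b$. Replace a wire assigned to $j$ by two edges: one in $E_a$, joining its variable word to $y_j$, and one in $E_{W+b}$, joining $y_j$ to its clause word. These edges impose the same equality as the wire. Every cell is used at most once, so $E_1,\dots,E_w$ are matchings.
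\end{proof}

\begin{lemma}\label{lem:bundles}
Given a matching system with $s\ge w2^w$ words, we can construct in polynomial time a linear system with at most $7s$ words and at most $2^w$ additional types that is solvable if and only if the matching system is.
\end{lemma}

\begin{proof}
For each $i$ we will choose a set $A_i\subseteq[w]$. Introduce a word $x_i^+$ supported on $A_i$, a word $x_i^-$ supported on $[w]\setminus A_i$, and the equation $x_i=x_i^++x_i^-$. Here ``supported on'' specifies the type, which is a coordinate subspace.

Consider an edge $e=\{i,j\}$ of $E_a$; we say that $e$ has \emph{color} $a$. Let $u_e$ be the one of $x_i^+,x_i^-$ whose prescribed support contains $a$, and let $v_e$ be the corresponding one of $x_j^+,x_j^-$. The constraint of $e$ says that $u_e-v_e$ vanishes at $a$. Let $P(e)\subseteq[w]$ consist of $a$ and all coordinates outside the prescribed supports of both $u_e$ and $v_e$.

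Partition the edges into \emph{bundles}, so that the edges in a bundle have the same set $P(e)$ and pairwise distinct colors. For a bundle $\beta$ with set $P$, introduce a word $z_\beta$ supported on $[w]\setminus P$, and the equation
\[
z_\beta=\sum_{e\in\beta}(u_e-v_e).
\]
Outside $P$, this equation only defines $z_\beta$. At a coordinate $a\in P$, every edge of $\beta$ whose color is not $a$ contributes zero, by the definition of $P(e)$. So the equation at $a$ is the constraint of the edge of color $a$ in $\beta$, or is trivial if there is no such edge. Hence the new system is equivalent to the old one.

It remains to choose the $A_i$ so that $4s$ bundles suffice. Let $n_{a,P}$ be the number of edges $e$ of color $a$ with $P(e)=P$. The number of bundles needed is $\sum_P\max_{a\in P}n_{a,P}$.

Take the $A_i$ uniformly random and $4$-wise independent. For an edge $e$ of color $a$, each other coordinate then lies in $P(e)$ independently with probability $1/4$. So for $a\in P$,
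\[
\Pr[P(e)=P]=4\nu(P),\qquad\text{where }\nu(P)=(1/4)^{|P|}(3/4)^{w-|P|}.
\]
This probability does not depend on $a$. Since $E_a$ is a matching, $n_{a,P}$ is a sum of at most $s/2$ pairwise independent indicators. Its mean and variance are therefore at most $2s\nu(P)$. Bounding the largest deviation by the square root of the sum of the squared deviations gives
\[
\E\max_{a\in P}n_{a,P}\le 2s\nu(P)+\sqrt{2ws\nu(P)}.
\]
Now $\sum_P\nu(P)=1$, so $\sum_P\sqrt{\nu(P)}\le2^{w/2}$. The expected number of bundles is thus at most $2s+\sqrt{2ws2^w}\le4s$.

Finally, such $A_i$ can be taken from the first $w$ bits of the values of a random polynomial of degree at most $3$ over a binary field with between $s$ and $2s$ elements. We try all $O(s^4)$ polynomials.
\end{proof}

We now turn a linear system into a family of pairs of codes.

\begin{lemma}\label{lem:reduction}
Given a formula as in Lemma~\ref{lem:packing}, we can construct in time $2^{O(N/\log N)}$ a code $C'\le\F_p^m$ of minimum distance at least $3$, with $m=\Theta(N/\log N)$, and a family $\mathcal C$ of codes in $\F_p^m$, with the following properties.
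\begin{enumerate}[(a)]
\item If the formula is satisfiable, then a permutation maps some $C\in\mathcal C$ into $C'$.
\item If a monomial map sends some $C\in\mathcal C$ into $C'$, then the formula is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $N$ is large. Let $w$ be the largest multiple of $6$ with $p^w\le N^{1/5}$. Lemmas~\ref{lem:packing} and~\ref{lem:bundles} give an equivalent linear system with $s=\Theta(N/\log N)$ words and $O(N^{1/5})$ types.

For a sufficiently large constant $c$, the greedy Gilbert--Varshamov construction finds in time $2^{O(s)}$ a linear map $\Lambda\colon\F_p^s\to\F_p^{cs}$ such that $\Lambda x$ has weight greater than $3s$ for all $x\ne0$. Append $cs$ words of type $\F_p^w$, together with the equations saying that they are obtained from the first $s$ words by $\Lambda$. Let $R$ index all the words, and let $\mathcal D\le\F_p^R$ be the space of scalar solutions of all the equations. Every nonzero vector of $\mathcal D$ has weight greater than $3s$. A solution of the system is an $R\times w$ matrix whose rows lie in their types and whose columns lie in $\mathcal D$.

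\emph{The code $C'$.} Partition $R$ into $T=O(N^{1/5})$ nonempty classes $R_1,\dots,R_T$ of size at most $s$, such that all words in $R_t$ have the same type $S_t$. Add disjoint sets $Z_t$ of new positions, with $|R_t|<|Z_t|\le|R_t|+T$, choosing their sizes so that the \emph{blocks} $B_t=R_t\cup Z_t$ have pairwise distinct sizes. Then $3\le|B_t|\le3s$, and the total length is $m=\sum_t|B_t|=\Theta(s)$. Extend the vectors of $\mathcal D$ by zero, let $b_t$ be the indicator vector of $B_t$, and put
\[
C'=\mathcal D+\gen{b_1,\dots,b_T}.
\]
Consider a codeword $x+\sum_t\gamma_tb_t$ with $x\in\mathcal D$. Pair each position $i\in R_t$ with a position of its own in $Z_t$. The two entries are $x_i+\gamma_t$ and $\gamma_t$, and they cannot both vanish when $x_i\neq0$. So the codeword has weight at least that of $x$. Consequently,
\begin{equation}\label{eq:light}
\text{every vector of $C'$ of weight at most $3s$ lies in }\gen{b_1,\dots,b_T}.
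\end{equation}
In particular, $C'$ has minimum distance at least $3$.

\emph{The family $\mathcal C$.} Choose, for each $t$, a multiset of $|R_t|$ elements of $S_t$. There are at most $(s+1)^{Tp^w}=2^{O(N^{2/5}\log N)}$ such choices. For each choice, form an $m\times w$ matrix by placing the $t$-th multiset in the rows $R_t$, in any order, and zeros in the rows $Z_t$. If its columns are $y_1,\dots,y_w$, we put into $\mathcal C$ the code
\[
C=\gen{b_1,\dots,b_T,\ y_1,\dots,y_w}.
\]

\emph{Proof of (a).} Choose the multisets that occur in a solution. A suitable permutation within each $R_t$ fixes all the $b_t$ and carries the $y_a$ to the columns of this solution, which lie in $\mathcal D$.

\emph{Proof of (b).} Let $\mu$ be a monomial map with $\mu(C)\le C'$. The $T$ vectors $\mu(b_t)$ have disjoint nonempty supports, and by \eqref{eq:light} each support is a union of blocks. So each support is a single block. As the blocks have distinct sizes, $\mu(b_t)=\lambda_tb_t$ for some $\lambda_t\ne0$. Thus $\mu$ permutes the positions of $B_t$ and scales them all by $\lambda_t$.

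Write $\mu(y_a)=x_a+\sum_t\gamma_{t,a}b_t$ with $x_a\in\mathcal D$. This vector equals $\gamma_{t,a}$ on all of $Z_t$. It also vanishes on at least $|Z_t|$ positions of $B_t$, because $y_a$ does. Since $|Z_t|>|B_t|/2$, we get $\gamma_{t,a}=0$. So $\mu(y_a)=x_a\in\mathcal D$ for every $a$.

Consider the matrix with columns $x_1,\dots,x_w$. Its rows in $B_t$ consist of $|Z_t|$ zero rows and the $t$-th multiset scaled by $\lambda_t$. Its rows in $Z_t$ are zero. Hence its rows in $R_t$ are exactly the scaled multiset, and they lie in $S_t$ because $S_t$ is a cone. This matrix solves the linear system.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:codes}]
In Lemma~\ref{lem:reduction} we have $m\log m=\Theta(N)$. Running the supposed algorithm on every pair $(C,C')$ with $C\in\mathcal C$ would decide satisfiability in time $2^{o(N)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

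By (F4), a minimal non-Abelian group with nontrivial center either is a $p$-group or has a quotient $\Z_q^a\rtimes\Z_{p^2}$ that is again minimal non-Abelian. So it suffices to treat three cases. In each we single out a central subgroup $Z=\gen z$ of prime order $p$.
\begin{enumerate}[(i)]
\item $M$ is a minimal non-Abelian $p$-group, and $Z=M'$.
\item $M=\SL_2(5)$, $p=2$, and $Z=Z(M)$.
\item $M=\Z_q^a\rtimes\gen\tau$ is minimal non-Abelian with $\tau$ of order $p^2$, and $z=\tau^p$, so $Z=Z(M)$.
\end{enumerate}
Identify $\F_p^m$ with $Z^m\le M^m$ using $z$. A code $C\le\F_p^m$ then defines a group $M^m/C$.

\begin{lemma}\label{lem:groups}
Let $C,C'\le\F_p^m$, where $C'$ has minimum distance at least $3$. If a permutation maps $C$ into $C'$, then there is an epimorphism $M^m/C\to M^m/C'$. If there is such an epimorphism, then a monomial map sends $C$ into $C'$.
\end{lemma}

\begin{proof}
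For the first statement, permute the factors of $M^m$. For the second, let $H=M^m/C'$, and let $\Phi\colon M^m\to H$ be an epimorphism that kills $C$. Write $M_i$ for the $i$-th factor of $M^m$, and $z_i,\tau_i$ for the copies of $z,\tau$ in $M_i$. Bars denote images under the natural map $M^m\to H$.

Since $C'$ has no vector of weight one, $\overline M_i\cong M$. For the same reason $Z(H)=Z(M)^m/C'$: if $x\in M^m$ is central modulo $C'$, then $[x,M_i]\le C'\cap M_i=1$ for all $i$. The surjection $\Phi$ maps the center into the center. So it induces a surjective endomorphism, hence an automorphism $\alpha$, of $(M/Z(M))^m$.

We claim that $\alpha$ permutes the $m$ factors. In cases (ii) and (iii), $M/Z(M)$ is directly indecomposable with trivial center, and the claim follows from the Krull--Remak--Schmidt theorem.

In case (i), the factors are planes $V_i\cong\F_p^2$. If $h\in H$ has image $(v_1,\dots,v_m)$ in $\bigoplus_j V_j$, then $[h,H]$ is generated by the $\bar z_j$ with $v_j\ne0$. Any two of the $\bar z_j$ are independent, by the assumption on the minimum distance. So $|[h,H]|\le p$ if and only if at most one $v_j$ is nonzero. For $x\in M_i$, the group $[\Phi(x),H]=\Phi([x,M^m])$ has order at most $p$. Thus the subspace $\alpha(V_i)$ lies in the union of the $V_j$, and hence equals one of them. This proves the claim.

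So there is a permutation $\sigma$ with $\Phi(M_i)Z(H)=\overline M_{\sigma(i)}Z(H)$ for all $i$. We next show that $\Phi(z_i)$ generates $\gen{\bar z_{\sigma(i)}}$.

In cases (i) and (ii), taking derived subgroups shows that $\Phi$ maps $M_i'$ onto $\overline M{}'_{\sigma(i)}$. The orders agree, so this is an isomorphism, and we use $Z=Z(M')$.

In case (iii), $\Phi(\tau_i)=yc$ with $c\in Z(H)$ and $y\in\overline M_{\sigma(i)}$, where $y$ has order $p$ modulo the center. As $c^p=1$, we have $\Phi(z_i)=y^p\in\gen{\bar z_{\sigma(i)}}$. The image of $y$ in $\overline M_{\sigma(i)}/\Z_q^a\cong\Z_{p^2}$ is a generator, so $y^p\ne1$.

In all cases, $\Phi$ acts on $Z^m=\F_p^m$ as a monomial map $\mu$ followed by reduction modulo $C'$. Since $\Phi$ kills $C$, we have $\mu(C)\le C'$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:reduction} and~\ref{lem:groups}, a formula with $N$ literal occurrences is satisfiable if and only if $M^m/C$ maps onto $M^m/C'$ for some $C\in\mathcal C$. These groups have order at most $|M|^m=2^{O(N/\log N)}$, and all their Cayley tables can be written in time $2^{O(N/\log N)}$. An algorithm with running time $n^{o(\log\log n)}$ would therefore decide satisfiability in time $2^{o(N)}$. Taking $M=\Z_3\rtimes\Z_4$ gives (a), and taking $M=\SL_2(5)$ gives (b).
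\end{proof}

\section{The dichotomy}\label{sec:dichotomy}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dichotomy}]
Part (b) follows from Theorem~\ref{thm:lower}, since $\V$ contains all quotients of direct powers of its members. In part (c), the Fitting subgroup of a group in $\V$ is a nilpotent member of $\V$. So it is Abelian, and Theorem~\ref{thm:fitting} applies.

For part (a), let $\pi=\{p:\Z_{p^2}\notin\V\}$. By Theorem~\ref{thm:E}, it suffices to show that $\V\subseteq\Ecl_\pi$. Let $X\in\V$. A non-Abelian Sylow subgroup of $X$ would contain a minimal non-Abelian $p$-group, whose center is nontrivial. So (E1) holds. Condition (E2) holds by the choice of $\pi$.

Suppose (E3) fails. Then, for some $p\notin\pi$, a $p$-element $x$ normalizes a $q$-subgroup $S$ without centralizing it, and $q\ne p$ by (E1). The group $S\gen x$ contains a minimal non-Abelian subgroup $M$. The Sylow subgroups of $M$ are Abelian, its Sylow $q$-subgroup is normal, and its center is trivial by hypothesis. So $M=\Z_q^a\rtimes\gen\tau$ with $\tau$ of order $p$, by (F4).

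Since $p\notin\pi$, the group $M\times\Z_{p^2}$ lies in $\V$. Let $y$ generate its second factor. The subgroup generated by $\Z_q^a$ and $\tau y$ is a minimal non-Abelian group $\Z_q^a\rtimes\Z_{p^2}$ with center $\gen{y^p}\ne1$. This contradicts the hypothesis.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

Under ETH, Theorem~\ref{thm:dichotomy} locates the boundary of polynomial time among all varieties. It also determines the exponent, up to a constant factor, on the hard varieties whose nilpotent members are Abelian. For the remaining varieties we do not claim that our lower bound is tight.

The reduction also bears on the question in \cite{GST} of whether \Epi is in $\mathsf{coAM}$. If it is, even just for the groups of Theorem~\ref{thm:lower}(a), then we can amplify the protocol and run it on all pairs produced by the reduction. Unsatisfiability of 3-CNF formulas with $N$ literal occurrences would then have Arthur--Merlin proofs verifiable in time $2^{O(N/\log N)}$.

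Theorems~\ref{thm:extension} and~\ref{thm:E} count epimorphisms, while the algorithm for Abelian Fitting subgroups only finds one.

\begin{open}
For targets with Abelian Sylow subgroups, can $\#\Epi$ be solved in time $n^{O(\log\log n)}$?
\end{open}

We have not treated the classes of small genus listed in \cite{GST}.

\begin{open}
Is \Epi in $\mathsf P$ for groups of genus $2$, or for quotients of groups of genus $1$?
\end{open}

Finally, the search tree in Lemma~\ref{lem:candidates} is bounded in terms of the group order, which is too large for succinct inputs.

\begin{open}
What is the complexity of finding a normal complement to a given subgroup of a permutation group?
\end{open}

\end{document}
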